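\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Lq}{\mathbb{L}_{\bullet}}
\newcommand{\Ls}{\mathbb{L}^{\bullet}}
\newcommand{\LL}{\mathbf{L}}
\DeclareMathOperator{\im}{im}

\title{Closed Manifold Surgery Obstructions at Odd Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We combine Sullivan's splitting of $BSTop$ with calculations in Brown--Peterson homology to show that, for $n\geq 5$, the surgery obstructions of closed topological $n$-manifolds fill out the image of the connective assembly map for all finitely presented groups if and only if $n\leq 23$. We also find that Steenrod's realization problem has the same answer for smooth manifolds, topological manifolds and Witt spaces up to dimension $19$, and three different answers from dimension $20$ on.
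\end{abstract}

\section{Introduction}
The surgery theory of Browder, Novikov, Sullivan and Wall attaches to a degree one normal map onto an oriented $n$-manifold with fundamental group $\pi$ an obstruction in the Wall group $L_n(\Z\pi)$. In high dimensions every element of this group occurs if the manifolds may have a boundary. For closed manifolds usually far fewer elements occur, and the problem of saying which ones goes back to Wall's book \cite{wall}. For $n\geq 5$ and $\pi$ finitely presented there are two subgroups of $L_n(\Z\pi)$ to compare:
\begin{enumerate}
\item The closed manifold subgroup $C_n(\pi)$, generated by the obstructions of normal maps between closed oriented topological $n$-manifolds. This is the group one wants to know.
\item The image $A_n(\pi)$ of the assembly map
$$A:H_n(B\pi;\Lq)\rightarrow L_n(\Z\pi)$$
of Quinn and Ranicki, where $\Lq$ is the $1$-connective quadratic $L$-spectrum. This is the group which algebraic methods, such as the Farrell--Jones conjecture, give access to.
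\end{enumerate}
The first group is always contained in the second, and it is stated without proof in \cite{ranicki}, 18.6(i), that they are equal. The question was examined by Hambleton in \cite{hambleton}. He proved that equality holds after localizing at $2$. Hence it holds for finite groups, whose closed manifold obstructions are the subject of \cite{hmtw} and of the recent work \cite{hu}. He also proved that equality holds once all dimensions in a residue class modulo $4$ are taken together. On the other hand he gave an example showing that the two groups can differ in a fixed dimension (\cite{hambleton}, Example 5.5). It is obtained by a Kan--Thurston construction from a finite complex whose connective $K$-homology is not exhausted by smooth bordism, using results of Conner and Smith \cite{cs} and of Johnson and Wilson \cite{jw1}.

This leaves the question in which dimensions the assembly map does describe the closed manifold obstructions. Two things stand in the way of reading off the answer from \cite{cs} and \cite{jw1}:
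\begin{enumerate}
\item The question is unstable. The first obstruction is already nonzero for connective spectra three dimensions before it is nonzero for any space.
\item At odd primes topological bordism is larger than smooth bordism. Some homology classes are represented by a topological manifold and by no smooth one (see \cite{rudyak}, Section IV.7), so an obstruction to smooth representability is not sufficient.
\end{enumerate}
We deal with both points and obtain the exact range at every prime. To our knowledge it has not been determined before.

\begin{restatable}{theo}{mainthm}\label{main}
Let $n\geq 5$. The equality $C_n(\pi)=A_n(\pi)$ holds for all finitely presented groups $\pi$ if and only if $n\leq 23$. More precisely, every element of $A_n(\pi)/C_n(\pi)$ has odd order, and for an odd prime $p$ we have the following:
\begin{enumerate}
\item If $n\leq 2p^2+5$, then $A_n(\pi)/C_n(\pi)$ has no $p$-torsion.
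\item If $n\geq 2p^2+6$, then there is a finite locally CAT(0) cube complex with fundamental group $\pi$ such that $A_n(\pi)/C_n(\pi)$ contains an element of order $p$.
\end{enumerate}
\end{restatable}

At odd primes the source of the assembly map is, up to a shift, the bordism theory of Siegel's Witt spaces \cite{siegel}. Our argument therefore also bears on Steenrod's problem of representing homology classes by manifolds. We say that a map has degree one if it sends the fundamental class to the fundamental class.

\begin{restatable}{theo}{steenrodthm}\label{steenrod}
Let all manifolds and Witt spaces be closed, oriented and of dimension $m$.
\begin{enumerate}
\item If $m\leq 19$, then every Witt space and every topological manifold receives a degree one map from a smooth manifold.
\item If $m\geq 20$, then there is a Witt space which receives no degree one map from a topological manifold, and there is a topological manifold which receives no degree one map from a smooth manifold.
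\end{enumerate}
\end{restatable}

\begin{remark}
In dimension $20$ the simplest classes which no smooth manifold represents are represented by topological manifolds. They have to be modified before they yield either Theorem \ref{main} or the Witt space of Theorem \ref{steenrod} (see Remark \ref{why}).
\end{remark}

\subsection{Outline of the Work}
Sections 2 and 3 are preparatory. In Section 2 we express $C_n(\pi)$ through a map of spectra and dispose of the prime $2$. At an odd prime $p$ we are led to the orientation
$$\sigma:MSTop_{(p)}\rightarrow \LL,$$
where $\LL$ is the $p$-localization of the connective symmetric $L$-spectrum, and to its effect on the homology of a space in degree $m=n-4$. In Section 3 we deduce from results of Ravenel and Wilson that the Hazewinkel generator $v_2$ acts injectively on the Brown--Peterson homology of a space in degrees at most $2$.

In Section 4 we compute the cokernel of $\sigma_*$ up to the first degree in which it can be nonzero. The answer involves two subgroups of $H_3(X;\Zp)\cong BP_3(X)$. One is the kernel $V(X)$ of multiplication by $v_2$. The other is the image $D_3(X)$ of the operation
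$$\delta P^1\beta:H_{2p+3}(X;\Fp)\rightarrow H_3(X;\Zp),$$
where $\beta$ and $\delta$ are the mod $p$ and the integral Bockstein. This second subgroup accounts for the difference between smooth and topological manifolds.

\begin{restatable}{theo}{criterionthm}\label{criterion}
Let $p$ be an odd prime and $X$ a space.
\begin{enumerate}
\item For $m\leq 2p^2+1$ the map $MSO_m(X)_{(p)}\rightarrow \LL_m(X)$ is surjective.
\item For $m=2p^2+2$ its cokernel is isomorphic to $V(X)$.
\item For $m=2p^2+2$ the cokernel of $MSTop_m(X)_{(p)}\rightarrow \LL_m(X)$ is isomorphic to
$$V(X)/\big(V(X)\cap D_3(X)\big).$$
\end{enumerate}
\end{restatable}

In Section 5 we use a calculation with $\CP^\infty\times\CP^\infty$ to produce a space with $V(X)\neq 0$ and $D_3(X)=0$. We pass from this space to a group as Hambleton does, but with Leary's metric form of the Kan--Thurston theorem. The assembly map of the resulting group is then injective by a theorem of Bartels and L\"uck.

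\subsection{Notations and Conventions}
Spaces are CW complexes and ring spectra are ring spectra up to homotopy. Homology of spaces is unreduced unless it carries a tilde. For a map of spectra $f:E\rightarrow E'$ we write $f_*$, or just $f$, for the induced map $E_*(X)\rightarrow E'_*(X)$. Steenrod operations act on homology in this way. The letter $p$ denotes an odd prime, and we put
$$d=2p^2-2,\qquad s=2p^2-2p-1,\qquad\text{so that}\quad s+2p=d+1.$$

\section{Surgery Obstructions}
This section collects what we need from surgery theory. Our references are \cite{wall}, \cite{ranicki}, \cite{tw} and \cite{mm}. A summary is given in \cite{hambleton}, Sections 1--3.

\subsection{Generalities}
Let $\Ls$ be the connective symmetric $L$-spectrum of $\Z$. It is a ring spectrum, and there is a map of ring spectra $\sigma:MSTop\rightarrow\Ls$ which induces the signature on $\pi_{4i}$. The spectrum $\Lq$ is a module over $\Ls$, and $\Omega^\infty\Lq\simeq G/Top$. Using the adjoint $\Sigma^\infty G/Top\rightarrow\Lq$ of this equivalence we form the composite
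$$\kappa:MSTop\wedge G/Top\rightarrow\Ls\wedge\Lq\rightarrow\Lq.$$
Let $M$ be a closed oriented topological $n$-manifold with a map $c:M\rightarrow B\pi$. The normal map classified by $g:M\rightarrow G/Top$ has surgery obstruction $A(c_*(g\cap[M]))$. Here $[M]\in H_n(M;\Ls)$ is the image under $\sigma$ of the bordism fundamental class. Thus $c_*(g\cap[M])$ is the image under $\kappa$ of the bordism class of $(M,c,g)$. By topological transversality $MSTop$ represents the bordism of closed oriented topological manifolds, and one obtains the following.

\begin{prop}[\cite{wall}, 13B.3; \cite{ranicki}, Section 18]\label{sw}
For $n\geq5$ and $\pi$ finitely presented, $C_n(\pi)$ is the image of the composite
$$\widetilde{MSTop}_n(B\pi_+\wedge G/Top)\xrightarrow{\kappa_*}H_n(B\pi;\Lq)\xrightarrow{A}L_n(\Z\pi).$$
\end{prop}

\subsection{Localizations of the $L$-Spectra}
\subsubsection{The prime $2$}
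The following result is due to Hambleton \cite{hambleton}. We include a short proof.

\begin{prop}\label{two}
The localization of $A_n(\pi)/C_n(\pi)$ at $2$ is zero.
\end{prop}
\begin{proof}
For each $i\geq2$ choose a Moore space with homology $\pi_i(G/Top)$ in degree $i$, and a map from it to $G/Top$ which is the identity on $\pi_i$. Let $W$ be the wedge of these spaces. As $MSO_{(2)}$ is a generalized Eilenberg--MacLane spectrum, there is a map $H\Z_{(2)}\rightarrow MSO_{(2)}$ which is the identity on $\pi_0$. The composite
$$H\Z_{(2)}\wedge W\rightarrow MSTop_{(2)}\wedge G/Top\xrightarrow{\kappa}(\Lq)_{(2)}$$
is an isomorphism on homotopy groups. So $\kappa$ has a $2$-local section, and Proposition \ref{sw} applies.
\end{proof}

\subsubsection{Odd primes}
\begin{convention}
From here on, outside the statements of the three theorems, spectra and homology theories are localized at $p$ unless we say otherwise. We write $H=H\Zp$.
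\end{convention}

The spectrum $\LL=\Ls_{(p)}$ is equivalent to $ko_{(p)}$ (\cite{tw}), and $\pi_*\LL=\Zp[u]$ with $u=\sigma[\CP^2]$. There is a cofiber sequence
\begin{equation}\label{ucofiber}
\Sigma^4\LL\xrightarrow{u}\LL\xrightarrow{\mu}H,
\end{equation}
and $U=\mu\sigma$ is the Thom class of $MSTop$. A generator $\epsilon$ of $\pi_4(G/Top)$ determines an equivalence of $\LL$-modules $\Sigma^4\LL\simeq\Lq$. We use it to identify $H_{m+4}(X;\Lq)$ with $\LL_m(X)$.

\begin{lemma}\label{kappa}
Let $X$ be a space and $x\in\LL_m(X)$.
\begin{enumerate}
\item If $x\in\im\sigma_*$, then $x\in\im\kappa_*$.
\item If $x\in\im\kappa_*$, then $\mu(x)$ lies in the image of $U_*:MSTop_m(X)\rightarrow H_m(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The restriction of $\kappa$ along $\epsilon$ to $MSTop\wedge S^4$ is $\Sigma^4\sigma$. This gives the first claim.

By a theorem of Sullivan, $G/Top$ is $p$-locally equivalent to $BSO$ (\cite{mm}, Chapter 4). Its suspension spectrum therefore has a cell structure with bottom cell $\epsilon$ and all cells in even dimensions. Since $\pi_*MSO$ is concentrated in even degrees, there is a map $\ell:\Sigma^\infty G/Top\rightarrow\Sigma^4MSO$ which restricts to the unit on the bottom cell. The composite
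$$MSTop\wedge G/Top\xrightarrow{1\wedge\ell}MSTop\wedge\Sigma^4MSO\rightarrow\Sigma^4MSTop\xrightarrow{U}\Sigma^4H$$
agrees with $\mu\kappa$ on $\pi_4$. The source is $3$-connected, so the two maps are homotopic. This gives the second claim.
\end{proof}

\section{Brown--Peterson Homology}
\subsection{Generalities}\label{bp}
We refer to \cite{ravenel} for the facts in this subsection. Let $t\in BP^2(\CP^\infty)$ be the $p$-typical orientation and
$$\log t=t+l_1t^p+l_2t^{p^2}+\dots$$
its logarithm. The unit $H\Q\rightarrow BP\otimes\Q$ sends the standard generator of $H^2(\CP^\infty;\Q)$ to $\log t$. Quillen's ring map $BP\rightarrow MU$ sends $l_i$ to $[\CP^{p^i-1}]/p^i$. The first two Hazewinkel generators are
\begin{equation}\label{hazewinkel}
v_1=pl_1,\qquad v_2=pl_2-l_1v_1^p=p\,(l_2-v_1^{p-1}l_1^2).
\end{equation}
They have degrees $2p-2$ and $d$. Since $2p-2\geq4$, the Thom reduction $BP_k(X)\rightarrow H_k(X)$ is an isomorphism for $k\leq3$, and we identify these groups.

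\subsection{Eilenberg--MacLane Spaces}
\begin{prop}[Ravenel--Wilson \cite{rw}]\label{rwprop}
Let $K_j=K(\Z/p^j,2)$.
\begin{enumerate}
\item The reduced $K(1)$-homology of $K_j$ vanishes.
\item $K(2)_*(K_j)$ is concentrated in even degrees, and the inclusion $\Z/p^j\subset\Z/p^{j+1}$ induces an injection $K(2)_*(K_j)\rightarrow K(2)_*(K_{j+1})$.
\item The annihilator of the fundamental class $\iota\in\widetilde{BP}_2(K_1)$ is $(p,v_1)$.
\end{enumerate}
\end{prop}

Let $E=E(2)$ be the Johnson--Wilson spectrum, so that $v_2$ is invertible in $E_*$ and $E/(p,v_1)=K(2)$.

\begin{lemma}\label{even}
Let $C$ be a spectrum which is rationally trivial and $K(1)$-acyclic. If $K(2)_*(C)$ is concentrated in even degrees, then so is $E_*(C)$.
\end{lemma}
\begin{proof}
The spectrum $v_1^{-1}BP/p$ has the same acyclics as $K(1)$ (\cite{jw2}). Hence every element of $(E/p)_*(C)$ is killed by a power of $v_1$. The exact sequence
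$$K(2)_{j+2p-1}(C)\rightarrow(E/p)_j(C)\xrightarrow{v_1}(E/p)_{j+2p-2}(C)$$
shows that $v_1$ is injective in even degrees. So $(E/p)_j(C)=0$ for even $j$. It follows that $p$ acts injectively on $E_j(C)$ for odd $j$. This group is torsion, hence zero.
\end{proof}

The next statement is a low-dimensional case of a question of D.~C.~Johnson on $v_k$-torsion in $BP_k(X)$. It may well be known to experts.

\begin{prop}\label{injective}
For a space $X$ and $k\leq2$, multiplication by $v_2$ is injective on $BP_k(X)$.
\end{prop}
\begin{proof}
Put $K_\infty=K(\Z/p^\infty,2)$, the homotopy colimit of the $K_j$, and let $C$ be the cofiber of $K_1\rightarrow K_\infty$. By Proposition \ref{rwprop} the suspension spectrum of $C$ satisfies the hypotheses of Lemma \ref{even}. So $\widetilde E_3(C)=0$, and $\widetilde E_2(K_1)\rightarrow\widetilde E_2(K_\infty)$ is injective.

The class $\iota$ is primitive and generates a subcomodule of $\widetilde{BP}_*(K_1)$ isomorphic to a shift of $BP_*/(p,v_1)$. Since $E$ is Landweber exact (\cite{landweber}), the image of $\iota$ in $\widetilde E_2(K_1)$ is nonzero. Consequently the image $\iota'\in\widetilde{BP}_2(K_\infty)=\Z/p^\infty$ of $\iota$ is nonzero in $E$-homology, and therefore $v_2\iota'\neq0$.

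Now suppose that $0\neq y\in BP_k(X)$ and $v_2y=0$. Replacing $X$ by $\Sigma^{2-k}X_+$ we may assume $k=2$. The module $BP_*(X)\otimes\Q$ is free over $BP_*\otimes\Q$, so $y$ is torsion. After passing to a multiple, $y$ has order $p$. As $\Z/p^\infty$ is an injective group, some map $X\rightarrow K_\infty$ sends $y$ to $\iota'$. Then $v_2\iota'=0$, a contradiction.
\end{proof}

\section{The Cokernel of $MSTop_*(X)\rightarrow\LL_*(X)$}
We first identify the lowest obstruction to representing an element of $\LL_*(X)$ by a smooth manifold. This is a variant of the exact sequences of \cite{jw1}. We then find out which part of the obstruction remains for topological manifolds.

\subsection{The Smooth Obstruction}
Consider the ring map $BP\rightarrow MU\rightarrow MSO\rightarrow\LL$. An even-dimensional complex projective space has signature $1$, so by (\ref{hazewinkel}) this map sends $v_1$ to $u^{(p-1)/2}$ and $v_2$ to $0$. Put
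$$R=\bigvee_{i=0}^{(p-3)/2}\Sigma^{4i}BP.$$
Let $R\rightarrow MSO$ be the $BP$-module map given by the classes $[\CP^2]^i$. Let $\phi:R\rightarrow\LL$ be its composite with $MSO\rightarrow\LL$, and let $F$ be the fiber of $\phi$.

The map $\pi_*\phi$ is surjective, and it is injective in degrees less than $d$. Its kernel in degree $d$ is generated by $v_2$ in the summand $i=0$. All groups involved lie in degrees divisible by $4$. Hence the only nonzero homotopy group of $F$ below degree $d+4$ is $\pi_dF=\Zp\cdot v_2$. Let $F\rightarrow\Sigma^dH$ be the map which sends $v_2$ to $1$.

\begin{defi}
We denote by $\partial$ the composite $\LL\rightarrow\Sigma F\rightarrow\Sigma^{d+1}H$.
\end{defi}

\begin{prop}\label{exact}
Let $X$ be a space, $k\leq3$ and $m=d+1+k$. Then $F_{m-1}(X)\rightarrow H_k(X)$ is an isomorphism, and the sequence
$$R_m(X)\xrightarrow{\phi}\LL_m(X)\xrightarrow{\partial}H_k(X)=BP_k(X)\xrightarrow{v_2}BP_{m-1}(X)$$
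is exact.
\end{prop}
\begin{proof}
The first claim holds because the fiber of $F\rightarrow\Sigma^dH$ has no homotopy below degree $d+4$. Since $v_2$ maps to zero in $\pi_*\LL$, the map $v_2:\Sigma^dBP\rightarrow BP\subset R$ lifts to $F$. The composite $\Sigma^dBP\rightarrow F\rightarrow\Sigma^dH$ is the Thom reduction, so $BP_k(X)\rightarrow F_{m-1}(X)$ is an isomorphism as well. Under it the map $F_{m-1}(X)\rightarrow R_{m-1}(X)$ becomes multiplication by $v_2$, followed by the inclusion of a summand. Now use the long exact sequence of $\phi$.
\end{proof}

\begin{lemma}\label{homologyclass}
Let $X$ be a space and let $m$ be arbitrary.
\begin{enumerate}
\item For $x\in\LL_m(X)$ the class $\partial x$ depends only on $\mu(x)\in H_m(X)$.
\item $\partial$ vanishes on the image of $MSO_m(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The composite $\partial u$ is an element of $H^{d-3}(\LL)$. This group injects into $H^{d-3}(R)$, because $\Sigma F$ is $d$-connected. The cohomology of $R$ is even, so $\partial u=0$. The first claim now follows from (\ref{ucofiber}). The second holds because $H^{d+1}(MSO)=0$.
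\end{proof}

\subsection{The Topological Obstruction}
We use three known facts about topological bundles. Recall that there is no difference between $PL$ and $Top$ at odd primes.

\begin{prop}\label{topfacts}
\begin{enumerate}
\item \emph{(Sullivan; see \cite{mm}, Chapter 5.)} There is an equivalence
$$BSTop_{(p)}\simeq BSO_{(p)}\times BCokJ,$$
where $\pi_iBCokJ$ is the $p$-primary part of the cokernel of $J$ in the stable stem $i-1$.
\item \emph{(Toda; see \cite{ravenel}, Section 4.4.)} For $i<4p^2-4p-3$ the group $\pi_iBCokJ$ is $\Z/p$ if $i=s$ or $i=d-2$, and is zero otherwise.
\item \emph{(Tsuchiya \cite{tsuchiya}.)} The annihilator in the mod $p$ Steenrod algebra of the Thom class $\overline U\in H^0(MSTop;\Fp)$ is the left ideal generated by $Q_0$ and $Q_1$. In particular $Q_2\overline U\neq0$.
\end{enumerate}
\end{prop}

The two groups in part 2 correspond to $\beta_1$ and $\alpha_1\beta_1$. Note that $4p^2-4p-3\geq d+5$. Let $e\in H^s(BSTop;\Fp)$ be the pullback of the fundamental class of $BCokJ$. It is a form of the first exotic class of Gitler and Stasheff \cite{gs}.

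\begin{defi}
Let $\theta=\delta P^1\beta:H\Fp\rightarrow\Sigma^{2p}H$. For a space $X$ we write $D_k(X)\subseteq H_k(X)$ for the image of $\theta_*:H_{k+2p}(X;\Fp)\rightarrow H_k(X)$.
\end{defi}

\begin{lemma}\label{cohomology}
The group $H^{d+1}(MSTop)$ is generated by $\theta(\overline U e)=U\cup\theta(e)$.
\end{lemma}
\begin{proof}
By Proposition \ref{topfacts}, the cohomology of $BCokJ$ in degrees at most $d+1$ is that of a fibration over $K(\Z/p,s)$ with fiber $K(\Z/p,d-2)$. Since $d+1<2s$, these degrees are in the stable range for base and fiber.

In this range the reduced $\Zp$-cohomology of the base is generated by the images of the fundamental class under $\delta$, $\delta P^1$ and $\delta P^1\beta$. They have degrees $s+1$, $d$ and $d+1$. The fiber contributes only in degree $d-1$. By the Serre exact sequence, $\widetilde H^j(BCokJ)$ vanishes for $j\leq d+1$ unless $j\in\{s+1,d-1,d,d+1\}$, and $H^{d+1}(BCokJ)$ is generated by $\theta(e)$.

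Among these four degrees only $d+1$ is congruent to $1$ modulo $4$. The cohomology of $BSO$ is free and concentrated in degrees divisible by $4$. By the K\"unneth theorem $H^{d+1}(BSTop)$ is generated by $\theta(e)$, and by the Thom isomorphism $H^{d+1}(MSTop)$ is generated by $U\cup\theta(e)$.

Finally
$$P^1\beta(\overline Ue)=\overline U\cup P^1\beta e+P^1\overline U\cup\beta e.$$
The calculation above also gives $H^{2p-1}(MSTop)=0$, so $P^1\overline U$ is the reduction of an integral class. The same holds for $\beta e$. Therefore $\delta$ kills the second summand, and it sends the first to $U\cup\theta(e)$.
\end{proof}

\begin{prop}\label{formula}
We have $\partial\sigma=c\cdot\theta(\overline Ue)$ for some $c\in\Fp^\times$.
\end{prop}
\begin{proof}
By Lemma \ref{cohomology} we only have to show that $\partial\sigma\neq0$. If it were zero, then the map $MSTop\rightarrow\Sigma F$ would be null on the $(d+1)$-skeleton, so on this skeleton $\sigma$ would lift to $R$. The restriction of $\overline U$ would then be pulled back from $R$, which has no odd cohomology. Since $Q_2$ has degree $d+1$, this would give $Q_2\overline U=0$, contradicting Proposition \ref{topfacts}.
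\end{proof}

\begin{coro}\label{obstruction}
Let $X$ be a space, let $m$ be arbitrary and let $x\in\LL_m(X)$. If $\mu(x)$ lies in the image of $MSTop_m(X)\rightarrow H_m(X)$, then $\partial x\in D_{m-d-1}(X)$. In particular this conclusion holds for all $x\in\im\kappa_*$.
\end{coro}
\begin{proof}
If $\mu(x)=U(w)=\mu\sigma(w)$, then $\partial x=\partial\sigma(w)$ by Lemma \ref{homologyclass}. By Proposition \ref{formula} the map $\partial\sigma$ factors through $\theta$. The last sentence follows from Lemma \ref{kappa}.
\end{proof}

\subsection{The Critical Degree}
In degree $d+4=2p^2+2$ the condition of Corollary \ref{obstruction} is also sufficient.

\begin{prop}\label{converse}
Let $m=d+4$ and $x\in\LL_m(X)$. If $\partial x\in D_3(X)$, then $x\in\im\sigma_*$.
\end{prop}
\begin{proof}
Let $V(1)$ be the Smith--Toda complex. It has cells in dimensions $0$, $1$, $2p-1$ and $2p$, the operation $\beta P^1\beta$ is nonzero on its bottom cohomology class, and $BP_*V(1)=BP_*/(p,v_1)$. Since $2p+2\leq s$, the Freudenthal theorem provides a finite complex $Y$ which is a suspension and has $\Sigma^\infty Y\simeq\Sigma^sV(1)$. Its cells have dimensions $s$, $s+1$, $d$ and $d+1$.

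A generator of $\pi_sBCokJ$ extends over $Y$, because it has order $p$ and $\pi_{d-1}BCokJ=\pi_dBCokJ=0$. The resulting map $Y\rightarrow BSTop_{(p)}$ lifts to $BSTop$, since the reduced integral homology of $Y$ is a finite $p$-group. Let $Y^\nu\rightarrow MSTop$ be the induced map of Thom spectra. The class $e$ restricts to a generator of $H^s(Y;\Fp)$. By Proposition \ref{formula} and Lemma \ref{cohomology}, the restriction of $\partial\sigma$ to $Y^\nu$ is therefore nonzero.

As $Y$ is a suspension, the cofiber of the bottom cell $\mathbb S\rightarrow Y^\nu$ is $\Sigma^sV(1)$. The map $BP\wedge Y^\nu\rightarrow MSTop\rightarrow\LL$ agrees with $\phi$ on $BP$. We obtain a map of cofiber sequences
$$\xymatrix{
BP\ar[r]\ar[d]&BP\wedge Y^\nu\ar[r]\ar[d]&\Sigma^sBP\wedge V(1)\ar[r]\ar[d]^{h}&\Sigma BP\ar[d]\\
R\ar[r]^{\phi}&\LL\ar[r]&\Sigma F\ar[r]&\Sigma R
}$$
in which the outer vertical maps are inclusions of summands. Let $\overline h$ be the composite of $h$ with $\Sigma F\rightarrow\Sigma^{d+1}H$. It is nonzero, since it restricts to $\partial\sigma$ on $Y^\nu$.

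The bottom Postnikov section $\rho:BP\wedge V(1)\rightarrow H\Fp$ is $d$-connected, and $2p+3\leq d$. This has two consequences. First, $H^{2p}(BP\wedge V(1))\cong H^{2p}(H\Fp)=\Fp\cdot\theta$, so $\overline h$ is a unit multiple of $\theta\rho$. Second, $\rho$ is surjective on the homology of $X$ in degree $2p+3=m-s$. Hence there is an element
$$w\in(\Sigma^sBP\wedge V(1))_m(X)\quad\text{with}\quad\overline h(w)=\partial x.$$
By Proposition \ref{exact}, $h(w)$ is the image of $x$ in $F_{m-1}(X)$, so it maps to zero in $R_{m-1}(X)$. Thus $w$ maps to zero in $BP_{m-1}(X)$ and lifts to $(BP\wedge Y^\nu)_m(X)$. The image $x'\in\LL_m(X)$ of such a lift lies in $\im\sigma_*$ and has $\partial x'=\partial x$. By Proposition \ref{exact} again, $x-x'\in\im\phi_*\subseteq\im\sigma_*$.
\end{proof}

We can now assemble the results of this section.

\criterionthm*
\begin{proof}
For $m\leq d+4$, Proposition \ref{exact} and Lemma \ref{homologyclass} show that the image of $MSO_m(X)$ in $\LL_m(X)$ is the kernel of $\partial$. They also show that the image of $\partial$ is the kernel of $v_2$ on $BP_{m-d-1}(X)$. For $m\leq d+3$ this kernel is zero by Proposition \ref{injective}, and for $m=d+4$ it is $V(X)$. In the latter degree $\im\sigma_*=\partial^{-1}D_3(X)$ by Corollary \ref{obstruction} and Proposition \ref{converse}.
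\end{proof}

\begin{coro}\label{range}
Let $\pi$ be finitely presented and $n\geq5$.
\begin{enumerate}
\item If $n\leq2p^2+5$, then $(A_n(\pi)/C_n(\pi))_{(p)}=0$.
\item If $n=2p^2+6$, then $(A_n(\pi)/C_n(\pi))_{(p)}$ is a quotient of $V(B\pi)/(V(B\pi)\cap D_3(B\pi))$. The two groups are isomorphic if $A$ is injective on $H_n(B\pi;\Lq)$.
\end{enumerate}
\end{coro}
\begin{proof}
Put $m=n-4$. In the first case $\kappa_*$ is surjective by Lemma \ref{kappa} and Theorem \ref{criterion}. In the second case $\im\kappa_*=\im\sigma_*$ by Lemma \ref{kappa}, Corollary \ref{obstruction} and Proposition \ref{converse}. Now apply Proposition \ref{sw} and Theorem \ref{criterion}.
\end{proof}

\section{Constructing Examples}
It remains to find a space $X$ for which $V(X)$ is not contained in $D_3(X)$. Let $\lambda$ be the fundamental class of $K(\Zp,4)$ and $\overline\lambda$ its reduction modulo $p$. Let $Z$ be the homotopy fiber of
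$$\beta P^1\overline\lambda:K(\Zp,4)\rightarrow K(\Fp,2p+3).$$
The class $\lambda$ defines a rational equivalence $Z\rightarrow K(\Q,4)$. We let $X$ be the homotopy fiber of this map. It has two nonzero homotopy groups, namely $\pi_3X=\Z/p^\infty$ and $\pi_{2p+2}X=\Z/p$.

The spaces $K(\Q,3)$ and $K(\Q,4)$ have the mod $p$ homology of a point, and $X$ has the rational homology of a point. It follows that $X\rightarrow Z$ is an isomorphism in mod $p$ homology. It also follows that the canonical map from $\Sigma X$ to the cofiber of $Z\rightarrow K(\Q,4)$ is an isomorphism in both mod $p$ and rational homology. We therefore have an exact sequence of $BP_*$-modules
\begin{equation}\label{delta}
\widetilde{BP}_{*+1}(Z)\rightarrow\widetilde{BP}_{*+1}(K(\Q,4))\xrightarrow{\Delta}\widetilde{BP}_*(X).
\end{equation}
The middle term is free over $BP_*\otimes\Q$ on classes $\gamma_j$ of degree $4j$, for $j\geq1$, which are dual to the powers $\lambda^j$. Put
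$$y=\Delta(\gamma_1/p)\in BP_3(X)=H_3(X).$$
The image of $\widetilde{BP}_4(Z)$ is $\Zp\cdot\gamma_1$, so $y$ has order $p$.

\begin{lemma}\label{vtwo}
We have $v_2y=0$.
\end{lemma}
\begin{proof}
The product of the two standard generators of $H^2(\CP^\infty\times\CP^\infty)$ is classified by a map to $K(\Zp,4)$. This map lifts to $Z$, because the source has no odd cohomology. Let $f:\CP^\infty\times\CP^\infty\rightarrow Z\rightarrow K(\Q,4)$ be the resulting composite. Let $b_i\in BP_{2i}(\CP^\infty)$ be the basis dual to the powers of $t$. By Section \ref{bp}, the class $f^*\lambda^j$ corresponds to $(\log t)^j\otimes(\log t)^j$. Hence for $i,k\geq1$
$$f_*(b_i\otimes b_k)=\sum_{j\geq1}c_{i,j}\,c_{k,j}\,\gamma_j,$$
where $c_{i,j}$ is the coefficient of $t^i$ in $(\log t)^j$. This coefficient vanishes unless $j\leq i$ and $j\equiv i$ modulo $p-1$. Moreover
$$c_{j,j}=1,\quad c_{p,1}=l_1,\quad c_{p^2,1}=l_2,\quad c_{2p-1,1}=0,\quad c_{2p-1,p}=pl_1=v_1.$$
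We find
\begin{align*}
f_*(b_{p^2}\otimes b_1)&=l_2\gamma_1,\\
f_*(b_p\otimes b_p)&=l_1^2\gamma_1+\gamma_p,\\
f_*(b_p\otimes b_{2p-1})&=v_1\gamma_p.
\end{align*}
Together with (\ref{hazewinkel}) this gives
$$f_*\big(b_{p^2}\otimes b_1-v_1^{p-1}\,b_p\otimes b_p+v_1^{p-2}\,b_p\otimes b_{2p-1}\big)=(l_2-v_1^{p-1}l_1^2)\gamma_1=v_2\gamma_1/p.$$
So $v_2\gamma_1/p$ comes from $\widetilde{BP}_*(Z)$, and the claim follows from (\ref{delta}).
\end{proof}

\begin{lemma}\label{dthree}
We have $D_3(X)=0$. On the other hand, the image $y_0$ of $y$ in the homology of the Postnikov section $X_0=K(\Z/p^\infty,3)$ is nonzero and lies in $D_3(X_0)$.
\end{lemma}
\begin{proof}
The homology operation
\begin{equation}\label{ponebeta}
(P^1\beta)_*:H_{2p+3}(-;\Fp)\rightarrow H_4(-;\Fp)
\end{equation}
is, up to sign, dual to the cohomology operation $\beta P^1$. The group $H^4(X;\Fp)=H^4(Z;\Fp)$ is generated by $\overline\lambda$, and $\beta P^1\overline\lambda=0$ on $Z$. So (\ref{ponebeta}) vanishes for $X$, and $D_3(X)=0$.

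The map $X\rightarrow X_0$ is an isomorphism on $H_3$, so $y_0$ has order $p$. The space $X_0$ has the mod $p$ cohomology of $K(\Zp,4)$, in which $\beta P^1\overline\lambda\neq0$. So for $X_0$ the map (\ref{ponebeta}) is onto $H_4(X_0;\Fp)=\Fp$. The Bockstein $\delta$ maps this group onto the subgroup of $H_3(X_0)$ killed by $p$.
\end{proof}

\begin{coro}\label{examples}
Let $m\geq2p^2+2$.
\begin{enumerate}
\item There are a finite connected simplicial complex $N$ of dimension at most $m$ and a class $x\in\LL_m(N)$ with $\partial x\notin D_{m-d-1}(N)$.
\item There are a space $N_0$ and a class $x_0\in\LL_m(N_0)$ with $x_0\in\im\sigma_*$ and $\partial x_0\neq0$.
\end{enumerate}
\end{coro}
\begin{proof}
By Lemma \ref{vtwo} and Proposition \ref{exact} there is a class in $\LL_{d+4}(X)$ which $\partial$ maps to $y$. We may take it to be reduced, since $H_3$ of a point is zero. By Lemma \ref{dthree} we have $y\notin D_3(X)$. By Lemma \ref{dthree} and Proposition \ref{converse}, the image of our class in $\LL_{d+4}(X_0)$ lies in $\im\sigma_*$ and is not killed by $\partial$.

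All these properties are preserved by suspension. With $r=m-d-4$ the second claim follows, taking $N_0=\Sigma^rX_0$. We also get a class in $\LL_m(\Sigma^rX)$ whose image under $\partial$ is not in $D_{m-d-1}(\Sigma^rX)$. As $\LL$ is connective, this class comes from the $m$-skeleton, and hence from a finite connected subcomplex of it. By naturality any preimage in that subcomplex has the required property. Finally, the subcomplex is homotopy equivalent to a finite simplicial complex of the same dimension.
\end{proof}

We first draw the conclusion for Steenrod's problem.

\steenrodthm*
\begin{proof}
By Siegel's theorem \cite{siegel}, Witt bordism localized at an odd prime is isomorphic, as a homology theory, to $ko_*(-)_{(p)}\cong\LL_*(-)$. The map which sends a Witt space to its fundamental class is the edge homomorphism of this connective theory. It therefore corresponds to $\mu$ up to a unit.

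Let $m\leq19$ and let $W$ be a Witt space or a topological manifold. For every odd $p$ its fundamental class lies in the image of $\mu$. Since $m\leq2p^2+1$, Theorem \ref{criterion} shows that it is $p$-locally in the image of smooth oriented bordism. The same holds at the prime $2$ by Thom \cite{thom}. Membership in a subgroup of $H_m(W;\Z)$ can be checked one prime at a time, so the first part follows.

Now let $m\geq20$ and apply Corollary \ref{examples} with $p=3$. The class $\mu(x)$ is a $\Z_{(3)}$-multiple of the image of the fundamental class of a Witt space $W$ under a map $W\rightarrow N$. A degree one map from a topological manifold to $W$ would put $\mu(x)$ in the image of $MSTop_m(N)$. This is excluded by Corollary \ref{obstruction}.

Similarly, $\mu(x_0)$ is a $\Z_{(3)}$-multiple of the image of the fundamental class of a topological manifold $M$. A degree one map from a smooth manifold to $M$ would force $\partial x_0=0$ by Lemma \ref{homologyclass}.
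\end{proof}

To pass from complexes to groups we need two further results.

\begin{prop}\label{groups}
\begin{enumerate}
\item \emph{(Leary \cite{leary}.)} For a finite connected simplicial complex $N$ there are a finite locally CAT(0) cube complex $T$ with $\dim T\leq\max(\dim N,3)$ and a map $T\rightarrow N$ which is an isomorphism in integral homology.
\item \emph{(Bartels--L\"uck \cite{bl}.)} Let $\pi$ be a torsion-free group which acts properly, cocompactly and isometrically on a finite dimensional CAT(0) space, and let $\mathbb L$ be the periodic quadratic $L$-spectrum of $\Z$. Then the assembly map $H_n(B\pi;\mathbb L)\rightarrow L_n^{\langle-\infty\rangle}(\Z\pi)$ is an isomorphism for all $n$, before and hence after localization.
\end{enumerate}
\end{prop}

\mainthm*
\begin{proof}
Every element of $A_n(\pi)/C_n(\pi)$ has odd order by Proposition \ref{two}. Part 1 is contained in Corollary \ref{range}.

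For part 2 put $m=n-4$, and choose $N$ and $x$ as in Corollary \ref{examples}. Let $T\rightarrow N$ be as in Proposition \ref{groups} and let $\pi=\pi_1T$. Then $T$ is a finite model for $B\pi$ of dimension at most $m$, so $\pi$ is finitely presented and torsion-free. The map $T\rightarrow N$ is a stable equivalence. We may therefore regard $x$ as an element of
$$\LL_m(B\pi)=H_n(B\pi;\Lq)$$
with $\partial x\notin D_{m-d-1}(B\pi)$. By Corollary \ref{obstruction}, $x$ is not in the image of $\kappa_*$.

The cofiber of $\Lq\rightarrow\mathbb L$ has homotopy only in degrees at most $0$, and $\dim T<n+1$. So its $(n+1)$-st homology group on $T$ vanishes, and $H_n(B\pi;\Lq)\rightarrow H_n(B\pi;\mathbb L)$ is injective. The composite of this map with the isomorphism of Proposition \ref{groups} factors through $A$. Hence $A$ is injective on $H_n(B\pi;\Lq)$. By Proposition \ref{sw}, the element $A(x)$ lies in $A_n(\pi)_{(p)}$ but not in $C_n(\pi)_{(p)}$. Since $A_n(\pi)/C_n(\pi)$ is a torsion group, it contains an element of order $p$.

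The first sentence of the theorem follows, as the smallest value of $2p^2+5$ is $23$.
\end{proof}

\begin{remark}\label{why}
We can now explain why we killed the class $\beta P^1\overline\lambda$. Without this step the construction produces the space $X_0=K(\Z/p^\infty,3)$, which carries a class in degree $2p^2+2$ that no smooth manifold represents. By Lemma \ref{dthree} and Proposition \ref{converse} this class does come from topological bordism. It therefore lies in the image of $\kappa_*$ and contributes nothing to $A_n/C_n$. What makes this possible is the relation $\partial\sigma=c\cdot\theta(\overline Ue)$, which has no smooth counterpart. Passing from $X_0$ to $X$ makes $\theta$ vanish in the relevant degree. The relation $v_2y=0$ survives the passage because it already holds on $\CP^\infty\times\CP^\infty$, where there are no odd classes to kill.
\end{remark}

\end{document}
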